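\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TOP}{\mathsf{TOP}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\HC}{HCopies}
\DeclareMathOperator{\dom}{dom}

\title{Classifying the topological Scott complexities of nowhere locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
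The topological Scott complexity of a Polish space is the Wadge degree of its set of homeomorphic copies. We determine exactly which degrees occur for nowhere locally compact spaces. They are the degrees of the non-empty $\bS^1_2$ sets whose Wadge class is closed under preimages by $\bP^1_1$-measurable partial functions. In particular, up to reductions by such functions, every non-empty $\bS^1_2$ set is the homeomorphism class of a single space, and every level of the difference hierarchy over $\bP^1_1$ is the exact complexity of some space. For arbitrary Polish spaces, assuming analytic determinacy, the first $\omega$ non-Borel complexities are exactly the finite levels of this hierarchy.
\end{abstract}

\section{Introduction}

By a theorem of Scott \cite{Scott}, the isomorphic copies of a countable structure form a Borel set. The Wadge degree of this set, the \textit{Scott complexity} of the structure, tells us how simple a characterization of the structure can be. Alvir, Greenberg, Harrison-Trainor, and Turetsky \cite{AGHTT} determined which degrees occur. There are very few: each is $\bS^0_\alpha$, $\bP^0_\alpha$, or the class of differences of two $\bS^0_\alpha$ sets.

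Harrison-Trainor and Haydar \cite{HH} began the corresponding study of Polish spaces. The \textit{topological Scott complexity} of $X$ is the Wadge degree of the set $\HC(X)$ of countable metric spaces whose completion is homeomorphic to $X$. They showed that it is $\bP^0_4$ for $[0,1]$ and $S^1$ and $\bP^1_1$ for $\R$, and pointed out the absence of general results like that of \cite{AGHTT}. Other exact computations, such as those of \cite{CDM,CDKR} in the Vietoris hyperspace, concern compact spaces, whose homeomorphism classes are always Borel (see \cite{Zielinski,HH}). For an arbitrary space the definition gives only the upper bound $\bS^1_2$, as noted in \cite{FLR}. Debs and Saint Raymond \cite{DSR} showed that a topological \textit{property}, zero-dimensionality, lies well above $\bP^1_1$.

In this paper we ask which non-Borel degrees are the complexity of a single space. We give a complete answer for the \textit{nowhere locally compact} spaces, those in which no point has a compact neighbourhood. These include all homogeneous Polish spaces which are not locally compact. The answer is a single closure property.

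\begin{definition}
A partial function $f$ between Polish spaces is \textit{$\bP^1_1$-measurable} if $f^{-1}[U]$ is $\bP^1_1$ for every open $U$. We write $B\leq_h A$ if $B=f^{-1}[A]$ for such an $f$. A set $A$ is \textit{$h$-closed} if every $B\subseteq\omega^\omega$ with $B\leq_h A$ is Wadge reducible to $A$.
\end{definition}

One should think of $f$ as a hyperarithmetic procedure, with a real parameter, which need not halt.

\begin{theorem}\label{thm:main}
For $A\subseteq\omega^\omega$, the following are equivalent.
\begin{enumerate}
\item $A$ is Wadge equivalent to $\HC(X)$ for some non-empty nowhere locally compact Polish space $X$.
\item $A$ is non-empty, $\bS^1_2$, and $h$-closed.
\end{enumerate}
\end{theorem}

This is a theorem of ZFC. It combines two results, the first of which says that up to $\leq_h$ nothing at all restricts a homeomorphism class beyond the bound $\bS^1_2$.

\begin{theorem}\label{thm:realize}
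For every non-empty $\bS^1_2$ set $A\subseteq\omega^\omega$ there is a connected, nowhere locally compact Polish space $X$ with
\[ A\leq_W\HC(X)\leq_h A.\]
\end{theorem}

\begin{theorem}\label{thm:closed}
If $X$ is non-empty and nowhere locally compact, then $\HC(X)$ is $h$-closed.
\end{theorem}

The main difficulty in Theorem \ref{thm:realize} is the upper bound. It must hold for every complete metric on $X$, including those which are related to the standard one only by very complicated homeomorphisms.

Theorem \ref{thm:main} gives many exact complexities. For $\Phi\subseteq\mathcal P(\omega)$, let $\Phi(\bP^1_1)$ be the class of sets $\{x:\{n:x\in P_n\}\in\Phi\}$ with each $P_n$ in $\bP^1_1$. Let $\bD_\eta$ be the $\eta$th level of the Hausdorff difference hierarchy over $\bP^1_1$. Thus $\bD_0=\{\varnothing\}$, $\bD_1=\bP^1_1$, and $\bD_{n+1}=\{P\setminus B:P\in\bP^1_1,\ B\in\bD_n\}$.

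\begin{corollary}\label{cor:examples}
If $\Phi$ is a non-empty $\bS^1_2$ set and $\varnothing\notin\Phi$, then there is a Polish space $X$ such that $\HC(X)$ is $\Phi(\bP^1_1)$-Wadge-complete. In particular, each $\bD_\eta$ with $1\leq\eta<\omega_1$ is a topological Scott complexity. So is $\bS^1_2$, and the complexities within $\bDel^1_2$ are cofinal in $\bDel^1_2$.
\end{corollary}

So whereas for countable structures the difference hierarchy is cut off after its second level, for spaces every level appears. At the bottom of the non-Borel degrees we can also drop the hypothesis on $X$.

\begin{theorem}\label{thm:all}
Let $X$ be any Polish space.
\begin{enumerate}
\item For $1\leq n<\omega$, $\HC(X)$ is not Wadge-complete for the dual class $\check\bD_n$.
\item Assume analytic determinacy. If $\HC(X)$ is not Borel, then either it is $\bD_n$-Wadge-complete for some $1\leq n<\omega$, or it is $\bD_n$-hard for all $n<\omega$.
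\end{enumerate}
\end{theorem}

We do not settle the higher degrees for spaces which are locally compact at some points but not at others. A positive answer to the following would show that Theorem \ref{thm:main} already lists all of the non-Borel complexities.

\begin{question}
Is $\HC(X)$ $h$-closed for every non-compact Polish space $X$?
\end{question}

All of our results are boldface, although the proof of Theorem \ref{thm:realize} uses the effective theory.

\section{Background}

\subsection{Presentations}

As in \cite{HH}, $\TOP\cong\omega^\omega$ is the space of metrics on $\omega$, with distances named by fast Cauchy sequences of rationals. For $y\in\TOP$, let $Y_y$ be the completion and $q_0,q_1,\ldots$ its \textit{special points}. A \textit{basic ball} is an open ball with special centre and rational radius. Thus $\HC(X)=\{y:Y_y\cong X\}$, where $\cong$ denotes homeomorphism. The space $Y_y$ is nowhere locally compact if and only if no basic ball is totally bounded, and this is a Borel condition on $y$.

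Suppose that $\rho_x$, for $x$ in $\omega^\omega$ or $2^\omega$, is a pseudometric on $\omega$ with infinite quotient, and that each $\rho_x(i,j)$ is continuous in $x$. Then we can present the completion continuously in $x$. To remove repetitions, at stage $s$ go through the points $i\leq s$, and list $i$ if its distances to the points already listed, computed to within $2^{-s-1}$, all exceed $2^{-s}$. The same holds with ``Borel'' in place of ``continuous''.

Let $Q$ be a countable dense subset of a Polish space $X$. By interleaving sequences, one sees that $\kappa\colon Q\to Y_y$ extends to a homeomorphism $X\to Y_y$ if and only if
\begin{equation}\label{eq:extend}
\begin{gathered}
\kappa[Q]\text{ is dense, and for every sequence $(p_i)$ in $Q$,}\\
(p_i)\text{ converges in }X\iff(\kappa(p_i))\text{ is Cauchy.}
\end{gathered}
\end{equation}
This condition is $\bP^1_1$, so $\HC(X)$ is $\bS^1_2$.

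\subsection{Reductions and hyperarithmetic points}

We write $\leq_W$ and $\leq_B$ for reducibility by continuous and by Borel functions. A $\bP^1_1$-measurable partial function has $\bP^1_1$ domain and graph, and pulls $\bP^1_1$ sets back to $\bP^1_1$ sets. Hence $\leq_h$ is transitive, and $\bS^1_2$ and $\bDel^1_2$ are closed downwards under it. See \cite{Kihara} for the connection between hyperarithmetic procedures and differences of $\bP^1_1$ sets.

We use \cite{Kechris} for classical descriptive set theory. We also need the following facts, which can be found in \cite[Sections 4D and 4F]{Mos}.
\begin{enumerate}
\item[(E1)] Every member of a countable $\Sigma^1_1(y)$ set is $\Delta^1_1(y)$. A non-empty countable $\Delta^1_1(y)$ set has a $\Delta^1_1(y)$ enumeration.
\item[(E2)] A one-to-one projection of a $\Delta^1_1(y)$ set is $\Delta^1_1(y)$.
\item[(E3)] A non-empty $\sigma$-compact $\Delta^1_1(y)$ set has a $\Delta^1_1(y)$ member.
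\item[(E4)] If $\mathcal R$ is $\Pi^1_1$, then there is a $\bP^1_1$-measurable partial function $s$, with domain $\{y:\exists t\in\Delta^1_1(y)\ \mathcal R(y,t)\}$, such that $\mathcal R(y,s(y))$ holds on this domain.
\end{enumerate}

\section{\texorpdfstring{A space for each $\bS^1_2$ set}{A space for each Sigma12 set}}

In this section we prove Theorem \ref{thm:realize}. By embedding $\omega^\omega$ in $2^\omega$, we may assume that $A\subseteq2^\omega$. By Kond\^o's uniformization theorem, $A$ is the domain of a partial function whose graph $W\subseteq2^\omega\times2^\omega$ is $\bP^1_1$. We call the elements of $\Omega=2^\omega\times2^\omega$ \textit{letters}. A letter is \textit{true} if it is in $W$ and \textit{false} otherwise.

Let $F$ be the free group on $\Omega$, with $|u|$ the reduced length of $u$. Let $G_n$ be the discrete free group on $2^n\times2^n$, and let $G$ be the inverse limit of the $G_n$ under the surjections given by truncating letters. This is a Polish group. Any reduced word in $\Omega$ remains reduced in some $G_n$, so we may regard $F$ as a $\sigma$-compact subgroup of $G$.

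\subsection{The main idea}

We first attach a space $X_D$ to each $F_\sigma$ set $D\subseteq G\times\omega^\omega$. Its homeomorphism type will remember $D$ exactly up to translation by $G$, and every presentation of it will hyperarithmetically compute some translate of $D$.

We then choose $D$. It marks one vertex of the Cayley tree of $F$ by pointing edges towards that vertex. But if the last edge is labelled by a true letter $(x,w)$, then $D$ shows only $x$ and conceals $w$. Because of this, we can describe the translate of $D$ by $(x,w)$ without knowing $w$, or even whether $w$ exists. This gives the lower bound. Conversely, given any translate of $D$, we can follow the edges until we are within one step of the marked vertex. All that then remains to be checked is one instance of $x\in A$. This gives the upper bound.

\subsection{A rigid frame}

Cook \cite{Cook} constructed a non-degenerate metric continuum $R$ such that every continuous map from a subcontinuum of $R$ into $R$ is either constant or the inclusion; see also \cite[Appendix A]{PT}. We use its subcontinua as the edges of a graph, a standard way of controlling continuous maps which is developed in \cite{PT}.

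Fix pairwise disjoint non-degenerate subcontinua $R_0,R_1,\ldots$ of $R$. A metric continuum which is disconnected by every pair of its points is a circle \cite[Theorem 28.14]{Willard}, and $R_i$ is not a circle. So we can choose distinct $0_i,1_i\in R_i$ such that $R_i^\circ=R_i\setminus\{0_i,1_i\}$ is connected. Fix countable dense sets $Q_i\subseteq R_i^\circ$.

A \textit{vertex of level $n$} is an element of $G_n\times\omega^n$. Let $V$ be the set of vertices, and let $o_n=(1,0^n)$. Identify each point of $V\cup(G\times\omega^\omega)$ with the finite or infinite sequence of its projections to levels $0,1,\ldots$. Put distinct points at distance $2^{-k}$, where $k$ is the length of their longest common initial segment. This is a complete ultrametric space, and $G$ acts on it isometrically by left multiplication in the first coordinate. Assign distinct \textit{colours} $i\in\omega$ to the $G$-orbits of ordered pairs of distinct vertices and to the pairs $(n,j)\in\omega^2$.

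We build spaces $K_0\subseteq K_1\subseteq\cdots$ by gluing on rescaled copies of the $R_i$, always measuring distances through the gluing points.
\begin{itemize}
\item At stage $0$, start with $V\cup(G\times\omega^\omega)$. For each pair $(v,v')$ of distinct vertices, of colour $i$, glue on a copy of $R_i$ with $0_i$ at $v$ and $1_i$ at $v'$, scaled so that these two points are at distance $d(v,v')$. These copies are the \textit{edges}.
\item At stage $n\geq1$, consider each point corresponding to a member of some $Q_l$ in a copy of $R_l$ added at stage $n-1$. For every $j$, glue on at this point a copy of $R_i$ of diameter $2^{-n}$, attached at $0_i$, where $i$ is the colour of $(n,j)$. These copies are the \textit{hairs}.
\end{itemize}
A \textit{piece} is an edge or a hair, viewed as an embedding $e$ of $R_i$. It \textit{begins} at $e(0_i)$ and \textit{ends} at $e(1_i)$. Each $K_n$ is complete, since a Cauchy sequence whose terms lie in distinct pieces of stage $n$ must approach the part already built. Let $K$ be the completion of $\bigcup_nK_n$. The action of $G$ extends to an isometric action on $K$. Collapsing hairs gives $1$-Lipschitz retractions $r_n\colon K\to K_n$ which move points by at most $2^{-n}$. The union $Q$ of the sets $e[Q_i]$ is countable, dense, and $G$-invariant.

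For an $F_\sigma$ subset $D$ of the closed set $G\times\omega^\omega\subseteq K$, let
\[ X_D=K\setminus D.\]
This is a Polish space. It is connected because the union of the pieces is connected and dense. It is nowhere locally compact because at each point of $Q$ there are infinitely many hairs of the same diameter.

\begin{lemma}\label{lem:pieces}
Every non-constant continuous map $f\colon R_i\to K$ is a piece of colour $i$.
\end{lemma}
\begin{proof}
Let $n$ be least such that $f'=r_n\circ f$ is non-constant. The image of $f'$ meets $e[R_j^\circ]$ for some piece $e$ of stage $n$. If $n=0$, this is because the rest of $K_0$ is totally disconnected. If $n>0$, it is because the image lies in the union of the hairs attached at a single point. The set $e[R_j^\circ]$ is open in $K_n$, so its preimage $U$ under $f'$ is open and non-empty.

Let $t\in U$, and let $S$ be the closure of the component of $t$ in $U$. Either $U=S=R_i$, or $S$ meets the complement of $U$ by boundary bumping \cite[Chapter V]{Nadler}. In both cases $e^{-1}\circ f'$ is a non-constant map $S\to R_j$. Hence $j=i$ and $f'(t)=e(t)$. It follows that $U\subseteq R_i^\circ$ and that $f'=e$ on $\overline U$, so $U$ is also closed in $R_i^\circ$. Thus $U=R_i^\circ$ and $f'=e$.

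If $t\notin Q_i$, then no later hair is attached at $e(t)$, so $r_n^{-1}(e(t))=\{e(t)\}$ and $f(t)=e(t)$. Such points $t$ are dense, so $f=e$.
\end{proof}

\begin{lemma}\label{lem:rigid}
$X_D\cong X_{D'}$ if and only if $D'=gD$ for some $g\in G$.
\end{lemma}
\begin{proof}
One direction is given by the action. For the other, let $k\colon X_D\to X_{D'}$ be a homeomorphism. By Lemma \ref{lem:pieces}, $k$ takes each piece to a piece of the same colour, and so takes each pair of distinct vertices to a pair in the same orbit. Write $k(o_n)=(g_n,0^n)$. If $v\neq o_n$ has level at most $n$, then some element of $G$ takes $(o_n,v)$ to $(k(o_n),k(v))$, and its $n$th coordinate must be $g_n$. So the $g_n$ cohere to an element $g\in G$, and $k$ agrees with $g$ on $V$. An edge is determined by its two ends, and a hair by its colour and its beginning. Hence $k$ agrees with $g$ on every piece, and by density everywhere.
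\end{proof}

For the rest of this section, all effective notions are relative to one fixed real which computes presentations of $K$, of the $R_i$, of the pieces, and of the action. We enlarge this parameter once more below.

\begin{lemma}\label{lem:recognize}
If $Y_y\cong X_D$, then there are $g\in G$ and a homeomorphism $k\colon X_{gD}\to Y_y$ such that both $k\res Q$ and the set $gD$ are $\Delta^1_1(y)$.
\end{lemma}
\begin{proof}
Fix any homeomorphism $k_0\colon X_D\to Y_y$. Consider the pairs $(i,f)$ such that $f\colon Q_i\to Y_y$ is uniformly continuous and non-constant. They form a set which is arithmetic in $y$. By Lemma \ref{lem:pieces}, they correspond exactly to the maps $k_0\circ e$ for pieces $e$. By (E1), we have a $\Delta^1_1(y)$ list of these maps together with their colours.

Take the first map on the list which has the colour of $(o_0,o_1)$. Then take the first which has the colour of $(o_1,o_2)$ and begins where the previous one ends, and so on. This can always be continued, since $G\to G_n$ is onto. The endpoints of these maps are $k_0(g^{-1}o_n)$ for a single $g\in G$. Let $k=k_0\circ g^{-1}$, so that the sequence $(k(o_n))$ is $\Delta^1_1(y)$.

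If $v$ has level less than $n$, then the edge from $o_n$ to $v$ is the only piece of its colour beginning at $o_n$. So we can find $k(v)$ by searching the list. We can then find $k\circ e$ for each edge $e$, and recursively for each hair. Each search is uniformly arithmetic in $y$ and the list, so $k\res Q$ is $\Delta^1_1(y)$.

Since $k^{-1}\colon Y_y\to K$ is continuous, the graph of $k$ is closed in $K\times Y_y$. It is therefore the closure of the graph of $k\res Q$, and is $\Delta^1_1(y)$. By (E2), its projection $K\setminus gD$ is $\Delta^1_1(y)$.
\end{proof}

Note that $g$ itself need not be $\Delta^1_1(y)$.

\subsection{Marking a vertex}

Fix a closed set $\Theta\subseteq\Omega\times\omega^\omega$ whose projection is the set of false letters. Thus $z\in\Theta^{<\omega}$ \textit{lists} finitely many false letters, each with a witness to its falsity. Let $h_z$ be the homomorphism from $F$ to the free group on the disjoint union $\Omega\sqcup2^\omega$ given by
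\[ h_z(x,w)=\begin{cases}(x,w)&\text{if $z$ lists $(x,w)$,}\\ x&\text{otherwise.}\end{cases}\]
For each $x$ there is at most one true letter $(x,w)$. This gives the following observation.
\begin{itemize}
\item[$(\ast)$] If $z$ lists all the false letters occurring in $u$, then $h_z$ is one-to-one on the letters occurring in $u$. So it preserves reduced length on the subgroup that they generate.
\end{itemize}
Let $\Xi=\Theta^{<\omega}\times(\{\bullet\}\sqcup\Omega\sqcup\Omega^{-1})$, which we identify with a closed subset of $\omega^\omega$. Let $\xi$ be either $1$, or $x^\epsilon$ with $x\in2^\omega$ and $\epsilon=\pm1$. Define $D(\xi)\subseteq G\times\Xi$ to consist of:
\begin{itemize}
\item the triples $(u,z,\bullet)$ with $u\in F$ and $h_z(u)=\xi$;
\item the triples $(u,z,c)$ with $u\in F$, $c\in\Omega\cup\Omega^{-1}$, $|uc|<|u|$, $h_z(u)\neq\xi$, and $h_z(uc)\neq\xi$.
\end{itemize}
If we fix the length of $z$ and the length of a reduced word for $u$, these conditions are finite Boolean combinations of closed conditions. The words of a given length form a compact space which maps continuously to $G$. So $D(\xi)$ is $F_\sigma$, and $\{(x,p):p\in D(x^\epsilon)\}$ is $F_\sigma$ as well.

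Fix one true letter $a_0=(x_0,w_0)$. We add to our parameter $a_0$ and codes for $\Theta$, for the embedding of $\Xi$, and for these $F_\sigma$ sets.

\begin{lemma}\label{lem:translate}
If $a=(x,w)$ is true, then $D(x^\epsilon)=a^\epsilon D(1)$. If $x\notin A$, then $D(x^\epsilon)$ is not a translate of $D(1)$.
\end{lemma}
\begin{proof}
Suppose that $a=(x,w)$ is true. Then $h_z(a^\epsilon)=x^\epsilon$ for every $z$, so the two sets contain the same triples $(u,z,\bullet)$. The other triples describe those edges $(u,uc)$ of the Cayley tree which have no endpoint in $h_z^{-1}(x^\epsilon)$. In $D(x^\epsilon)$ they are directed towards $1$, and in $a^\epsilon D(1)$ they are directed towards $a^\epsilon$. These directions differ only on the edge between $1$ and $a^\epsilon$, and that edge does have an endpoint in $h_z^{-1}(x^\epsilon)$.

Now suppose that $D(x^\epsilon)=gD(1)$. Then $(g,z,\bullet)\in D(x^\epsilon)$ for every $z$, so $g\in F$ and $h_z(g)=x^\epsilon$ for every $z$. By $(\ast)$, $g=(x,w)^\epsilon$ for a letter $(x,w)$ which is not false. So $x\in A$.
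\end{proof}

\begin{lemma}\label{lem:walk}
If $gD(1)$ is $\Delta^1_1(y)$, then $gD(1)=uD(x^\epsilon)$ for some $\epsilon$ and some $\Delta^1_1(y)$ points $u\in G$ and $x\in2^\omega$.
\end{lemma}
\begin{proof}
Write $D=gD(1)$. The set $\{u:(u,\varnothing,\bullet)\in D\}=g\ker h_\varnothing$ is non-empty, $\sigma$-compact, and $\Delta^1_1(y)$. So by (E3), $gF$ has a $\Delta^1_1(y)$ member. Choose such a member $u$ for which $v=g^{-1}u$ is as short as possible.

Suppose that $|v|\geq2$, and let $c$ be the unique element of $\Omega\cup\Omega^{-1}$ with $|vc|<|v|$. By $(\ast)$ there is $z$ with $h_z(v)\neq1$ and $h_z(vc)\neq1$. Therefore
\[ \{c'\in\Omega\cup\Omega^{-1}:\exists z\ (u,z,c')\in D\}=\{c\}.\]
By (E1), $c$ and hence $uc$ are $\Delta^1_1(y)$. This contradicts the choice of $u$. So either $g=u$, or $g=ua^\epsilon$ for a letter $a=(x,w)$.

If $g=ua^\epsilon$ and $a$ is true, then $D=uD(x^\epsilon)$ by Lemma \ref{lem:translate}. Moreover $x$ is $\Delta^1_1(y)$, being the unique $x'$ such that $(u\,(x',0^\omega)^\epsilon,\varnothing,\bullet)\in D$.

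If $g=ua^\epsilon$ and $a$ is false, then $a$ is the unique letter $a'$ such that $(u\,a'^\epsilon,z,\bullet)\in D$ for some $z$ listing $a'$. By (E1), $a$ is $\Delta^1_1(y)$. So in this case, as when $g=u$, the element $g$ is $\Delta^1_1(y)$, and we can write $D=ga_0^{-1}D(x_0)$.
\end{proof}

\subsection{The upper and lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $X=X_{D(1)}$. By Lemmas \ref{lem:rigid} and \ref{lem:translate},
\begin{equation}\label{eq:A}
X_{D(x^\epsilon)}\cong X\iff x\in A.
\end{equation}
For the lower bound, write $\{(x,p):p\in D(x)\}$ as the union of the zero sets of continuous functions $\phi_m\colon2^\omega\times K\to[0,1]$. Then
\[ d(p,p')+\sum_m2^{-m}\min\left(1,\left|\frac1{\phi_m(x,p)}-\frac1{\phi_m(x,p')}\right|\right)\]
is a complete compatible metric on $X_{D(x)}$. For $p,p'\in Q$ it is continuous in $x$. Thus $A\leq_W\HC(X)$.

For the upper bound, let $\mathcal R(y,(x,\epsilon,\kappa))$ say that $\kappa$ codes a function $Q\to Y_y$ which extends to a homeomorphism $X_{D(x^\epsilon)}\to Y_y$. This is $\Pi^1_1$ by \eqref{eq:extend}. Apply (E4), and let $f(y)$ be the $x$-coordinate of the selected triple. If $f(y)$ is defined, then by \eqref{eq:A} we have $Y_y\cong X$ if and only if $f(y)\in A$.

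It remains to see that $f(y)$ is defined whenever $Y_y\cong X$. Take $g$ and $k$ from Lemma \ref{lem:recognize}, and then $u,x,\epsilon$ from Lemma \ref{lem:walk}. The map $k\circ u$ is a homeomorphism $X_{D(x^\epsilon)}\to Y_y$, and its restriction to $Q$ is $\Delta^1_1(y)$. So $\HC(X)=f^{-1}[A]$.
\end{proof}

\section{\texorpdfstring{From $\bP^1_1$-measurable to continuous reductions}{From Pi11-measurable to continuous reductions}}\label{sec:continuous}

Theorem \ref{thm:closed} will follow from the next proposition.

\begin{proposition}\label{prop:cont}
Let $f$ be a $\bP^1_1$-measurable partial function from $\omega^\omega$ to $\TOP$ such that each $Y_{f(x)}$ is nowhere locally compact.
\begin{enumerate}
\item There is a continuous $g\colon\omega^\omega\to\TOP$ with $Y_{g(x)}\cong Y_{f(x)}$ for all $x\in\dom f$.
\item Suppose that $f$ is total, $P$ is $\bP^1_1$, and $X$ is any Polish space. Then there is a continuous $g\colon\omega^\omega\to\TOP$ with $Y_{g(x)}\cong Y_{f(x)}$ for $x\in P$ and $Y_{g(x)}\not\cong X$ for $x\notin P$.
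\end{enumerate}
\end{proposition}

\subsection{The main idea}

We cut a nowhere locally compact space into finer and finer tiles, indexed by a tree which is the same for all spaces. The space is then determined by the way the tiles meet. We send each tile in its own direction in $\ell_1$, by an amount which vanishes where the tile meets others. The information about the space is thus carried by the zero set of a continuous function, and a closed subset of $\R^\omega$ can carry hyperarithmetic information.

To know where the images of the tiles lie without knowing the space, we first arrange that each tile fills a prescribed box in $\R^\omega$. This is where we use the failure of local compactness. Moving discrete sets in order to make a map dense is in the spirit of the dense embedding theorem of Bowers \cite{Bowers}.

\subsection{Unique witnesses}

The following is a form of the standard fact that hyperarithmetic reals are computable from $\Pi^0_1$ singletons.

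\begin{lemma}\label{lem:witness}
Let $c$ be a $\bP^1_1$-measurable partial function from $\omega^\omega$ to $2^\omega$. There are points $\pi_x\in\omega^\omega$, for $x\in\dom c$, with the following property. If $x_i\to x$ within $\dom c$ and $(\pi_{x_i})$ converges, then $\pi_{x_i}\to\pi_x$ and $c(x_i)\to c(x)$.
\end{lemma}
\begin{proof}
For $j=0,1$, choose non-empty trees $S^j_n(x)$, continuous in $x$, which are well-founded if and only if $c(x)$ is defined and $c(x)(n)=j$. Let $\mathcal B$ be the Borel set of tuples $(x,(\preceq_n)_n)$ where ${\preceq_n}\subseteq S^1_n(x)\times S^0_n(x)$ satisfies
\[ s\preceq_ns'\iff\text{for each child $t$ of $s$ there is a child $t'$ of $s'$ with }t\preceq_nt'.\]
If $x\in\dom c$, exactly one of the two trees is well-founded. By induction on that tree, there is exactly one such relation $\preceq_n$, and it holds of the two roots if and only if $c(x)(n)=1$. By \cite[13.7]{Kechris} there is a continuous bijection from a closed subset of $\omega^\omega$ onto $\mathcal B$. Let $\pi_x$ be the preimage of the unique tuple beginning with $x$. Under the hypotheses, $\lim_i\pi_{x_i}$ lies in this closed set and maps to a tuple beginning with $x$. So it is $\pi_x$, and $c(x_i)\to c(x)$ by continuity.
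\end{proof}

\subsection{Tilings}

Let $Y=Y_y$, and put $\lambda_n(p)=\sum_i2^{-i}\max(0,2^{-n}-d(p,q_i))>0$. The map
\[ \iota(p)=\bigl(d(p,q_0),\,1/\lambda_0(p),\,d(p,q_1),\,1/\lambda_1(p),\,\ldots\bigr)\]
is a closed embedding of $Y$ in $\R^\omega$, because a set on which each $\lambda_n$ is bounded away from zero is totally bounded.

For $z,\pi\in\R^\omega$, let $\langle z,\pi\rangle\in\R^\omega$ repeat each coordinate of $z$ in infinitely many even places and each coordinate of $\pi$ in infinitely many odd places, according to a fixed pattern which fills all places. Write $b=_nb'$ if $b(i)=b'(i)$ for all $i\geq n$. If $b=_n\langle z,\pi\rangle$, then $z$ and $\pi$ can be read off continuously from $b$.

An \textit{$n$-box} is a set $I_0\times\cdots\times I_{n-1}\times\R\times\R\times\cdots$, where the $I_i$ are non-degenerate closed rational intervals of length at most $2^{-n}$. Let $\Lambda_n$ be the set of sequences
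\[ \sigma=((J_1,j_1),\ldots,(J_n,j_n))\]
where $J_k$ is a $k$-box, $J_1\supseteq\cdots\supseteq J_n$, and $j_k\in\omega$. Put $J_\sigma=J_n$ and $J_\varnothing=\R^\omega$. These sequences form a countable tree $\Lambda$. For a branch $\alpha$, let $b_\alpha$ be the unique point of $\bigcap_nJ_{\alpha\res n}$. The map $\alpha\mapsto b_\alpha$ is continuous, and it takes the branches through $\sigma$ onto $J_\sigma$.

\begin{lemma}\label{lem:tiles}
Let $Y=Y_y$ be nowhere locally compact. There are non-empty open sets $O_\sigma\subseteq Y$ for $\sigma\in\Lambda$, with closures $C_\sigma$, and a continuous $\gamma\colon Y\to\R^\omega$, such that:
\begin{enumerate}
\item[(a)] $O_\varnothing=Y$, and $C_\sigma$ is the union of the $C_\tau$ over the children $\tau$ of $\sigma$;
\item[(b)] for $n\geq1$, $(O_\sigma)_{\sigma\in\Lambda_n}$ is a locally finite family of pairwise disjoint sets of diameter at most $2^{-n}$;
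\item[(c)] $\gamma[C_\sigma]\subseteq J_\sigma$;
\item[(d)] if $p\in C_\sigma\cap C_\tau$ for distinct $\sigma,\tau\in\Lambda_n$, then $\gamma(p)=_n\langle\iota(p),0\rangle$.
\end{enumerate}
The relation $q_i\in O_\sigma$ and the values $\gamma(q_i)$ are Borel in $y$.
\end{lemma}
\begin{proof}
Let $\gamma_0(p)=\langle\iota(p),0\rangle$. Suppose that we have the sets of level $n$ and a continuous $\gamma_n$ such that $\gamma_n(p)=_n\gamma_0(p)$ for all $p$ and $\gamma_n[C_\sigma]\subseteq J_\sigma$ for all $\sigma\in\Lambda_n$. We work in each $O_\sigma$ separately.

No ball is totally bounded. So there are a rational $\delta\leq2^{-n-2}$ and special points $p_0,p_1,\ldots$, at mutual distances greater than $5\delta$, with $B_{2\delta}(p_k)\subseteq O_\sigma$. Let $W_k=B_\delta(p_k)$. List the $(n+1)$-boxes inside $J_\sigma$ as $J^0,J^1,\ldots$, each infinitely often. On $B_{2\delta}(p_k)$, replace the first $n+1$ coordinates of $\gamma_n(p)$ by their convex combination with the centre of $J^k$, giving the centre the weight $\min(1,2-d(p,p_k)/\delta)$. These changes take place on a locally finite family of disjoint balls, so the resulting function $\gamma_{n+1}$ is continuous. We have $\gamma_{n+1}[W_k]\subseteq J^k$ and, by convexity, $\gamma_{n+1}[C_\sigma]\subseteq J_\sigma$.

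List as $U_0,U_1,\ldots$ the basic balls $U$ of radius at most $2^{-n-2}$ such that $\gamma_{n+1}[U\cap O_\sigma]$ lies in some $J^k$. They cover $Y$, because every point of $J_\sigma$ has some $J^k$ as a relative neighbourhood. Consider the sets $W_k$ together with the non-empty sets among
\[ (O_\sigma\cap U_i)\setminus\overline{\textstyle\bigcup_kW_k\cup\bigcup_{j<i}U_j}.\]
These are disjoint open subsets of $O_\sigma$. They form a locally finite family, since $U_j$ misses the displayed set when $i>j$. Their union is dense in $O_\sigma$: a non-empty open subset of $O_\sigma$ which misses every $W_k$ meets the displayed set for the least $i$ such that it meets $U_i$. So their closures cover $C_\sigma$. Assign to each of these sets a box $J^k$ containing its image under $\gamma_{n+1}$, with $W_k$ assigned $J^k$. Every box $J$ on our list is assigned to infinitely many sets. Name these sets $O_{\sigma^\frown(J,j)}$ for $j\in\omega$.

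For $m\geq n$ and $\sigma\in\Lambda_n$ we have $\gamma_m[C_\sigma]\subseteq J_\sigma$. Hence each coordinate of $\gamma_m$ converges uniformly, and the limit $\gamma$ is continuous and satisfies (c). A point $p$ as in (d) lies in none of the open sets of level $n$, so $\gamma(p)=\gamma_n(p)=_n\gamma_0(p)$.

Finally, code an open set by a list of basic balls with that union, code a continuous function by its values at special points, and always make the first available choice. Each step is then arithmetic in $y$ and the preceding steps. Here we use that boxes are closed, so that inclusion of an image in a box can be tested on special points.
\end{proof}

We call the $C_\sigma$ \textit{tiles}. For $n\geq1$, let $\Lambda_n^*=\Lambda_n\cup\{\infty\}$ be the one-point compactification of the discrete set $\Lambda_n$. Since $\iota$ is a closed embedding and the tiles are locally finite,
\[ E_n(y)=\{(\iota(p),\sigma):\sigma\in\Lambda_n,\ p\in C_\sigma\}\]
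is closed in $\R^\omega\times\Lambda_n^*$. Let $c(y)\in2^\omega$ record, for every $n$, which basic open sets meet $E_n(y)$. This can be tested on the special points of the $O_\sigma$, so $c$ is Borel.

\subsection{The construction}

Let $f$ be as in Proposition \ref{prop:cont}, and apply Lemma \ref{lem:witness} to $c\circ f$. For $x\in\dom f$, let $t_x=\langle0,\pi_x\rangle$. Translating boxes by this integer vector gives an automorphism $\sigma\mapsto\sigma+t_x$ of $\Lambda$. Its action on $\Lambda_n$ depends only on the first $n$ coordinates of $t_x$, and we let it fix $\infty$. Take the embedding $\iota^x$ and the tiling of $Y_{f(x)}$, and put
\[ C^x_\sigma=C_{\sigma-t_x},\qquad\gamma^x=\gamma+t_x.\]
Then (a)--(c) still hold, and in (d) we now have $\gamma^x(p)=_n\langle\iota^x(p),\pi_x\rangle$.

For $n\geq1$, let $Z_n$ be the closure in $\omega^\omega\times\R^\omega\times\Lambda^*_n$ of
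\[ Z^0_n=\{(x,b,\sigma):x\in\dom f,\ \sigma\in\Lambda_n,\text{ and }b=_n\langle\iota^x(p),\pi_x\rangle\text{ for some }p\in C^x_\sigma\}.\]

\begin{lemma}\label{lem:sections}
If $x\in\dom f$ and $(x,b,\sigma)\in Z_n$, then $(x,b,\sigma)\in Z_n^0$. In particular $\sigma\neq\infty$.
\end{lemma}
\begin{proof}
Take $(x_i,b_i,\sigma_i)\in Z^0_n$ converging to $(x,b,\sigma)$. Then $b_i=_n\langle z_i,\pi_{x_i}\rangle$ where $(z_i,\sigma_i-t_{x_i})\in E_n(f(x_i))$. Since $(b_i)$ converges, so do $(\pi_{x_i})$ and $(z_i)$, say $z_i\to z$. By Lemma \ref{lem:witness}, $\pi_{x_i}\to\pi_x$ and $c(f(x_i))\to c(f(x))$. So $b=_n\langle z,\pi_x\rangle$. Every basic neighbourhood of $(z,\sigma-t_x)$ meets $E_n(f(x_i))$ for all large $i$, and hence meets $E_n(f(x))$. As this set is closed, it contains $(z,\sigma-t_x)$.
\end{proof}

The construction has as a further parameter closed sets $Z_n'\subseteq\omega^\omega\times\R^\omega\times\Lambda_n^*$, which we choose below. Let $\phi_n$ be a continuous function into $[0,1]$ with zero set $Z_n\cup Z_n'$. Let $\mathbf e_\sigma$ be the unit vectors of $\ell_1(\Lambda_n)$. For every $x\in\omega^\omega$ and every branch $\alpha$, define
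\[ \Psi_x(\alpha)=\Bigl(b_\alpha,\ \bigl(\phi_n(x,b_\alpha,\alpha\res n)\,\mathbf e_{\alpha\res n}\bigr)_{n\geq1}\Bigr)\ \in\ \R^\omega\times\prod_{n\geq1}\ell_1(\Lambda_n).\]
We call the coordinate in $\R^\omega$ the \textit{base} and the coordinate in $\ell_1(\Lambda_n)$ the \textit{$n$th coordinate}. Fix a bounded complete metric on the product, and let $M_x$ be the closure of the range of $\Psi_x$. Every non-empty open subset of $M_x$ has a whole box among its bases, so $M_x$ is nowhere locally compact. The map $(x,\alpha)\mapsto\Psi_x(\alpha)$ is continuous. Using a countable dense set of branches, we get a continuous $g\colon\omega^\omega\to\TOP$ with $Y_{g(x)}\cong M_x$.

\subsection{Verification}

We begin by describing the points of $M_x$.

\begin{lemma}\label{lem:limits}
Suppose that $\Psi_x(\alpha_i)$ converges to a point $m$ with base $b$. Then one of the following holds.
\begin{enumerate}
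\item[(i)] $(\alpha_i)$ has a convergent subsequence, and so $m$ is in the range of $\Psi_x$.
\item[(ii)] There are $n\geq0$ and $\sigma\in\Lambda_n$ such that $b\in J_\sigma$ and $\phi_{n+1}(x,b,\infty)=0$, and the $k$th coordinate of $m$ is $\phi_k(x,b,\sigma\res k)\mathbf e_{\sigma\res k}$ for $k\leq n$ and $0$ for $k>n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If there is no convergent subsequence, we can pass to a subsequence on which, for some $n$, $\alpha_i\res n$ has a constant value $\sigma$ and the $\alpha_i\res(n+1)$ are pairwise distinct. For $k>n$, the $k$th coordinates are then multiples of distinct unit vectors. They converge, so they converge to $0$. Now (ii) follows from the continuity of the $\phi_k$.
\end{proof}

Let $x\in\dom f$. For a branch $\alpha$, let $p_\alpha$ be the unique point of $\bigcap_nC^x_{\alpha\res n}$. The map $\alpha\mapsto p_\alpha$ is continuous and onto $Y_{f(x)}$, and $\gamma^x(p_\alpha)=b_\alpha$. Let $\psi_x(p)$ be the point with base $\gamma^x(p)$ whose $n$th coordinate is $\phi_n(x,\gamma^x(p),\sigma)\mathbf e_\sigma$, for any $\sigma\in\Lambda_n$ with $p\in C^x_\sigma$. If there is more than one such $\sigma$, then by (d) all of them give $0$. So $\psi_x$ is well-defined, and it is continuous because the tiles of each level form a locally finite closed cover. Since $\psi_x(p_\alpha)=\Psi_x(\alpha)$, it maps $Y_{f(x)}$ onto a dense subset of $M_x$.

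\subsubsection{The case with no extra zeros}

\begin{lemma}\label{lem:homeo}
If $x\in\dom f$ and no triple in any $Z_n'$ begins with $x$, then $\psi_x\colon Y_{f(x)}\to M_x$ is a homeomorphism.
\end{lemma}
\begin{proof}
Suppose that $\psi_x(p)=\psi_x(p')$, with base $b$. Given $n$, choose $\sigma,\tau\in\Lambda_n$ with $p\in C^x_\sigma$ and $p'\in C^x_\tau$. If $\sigma\neq\tau$, then $\phi_n(x,b,\sigma)=\phi_n(x,b,\tau)=0$. By Lemma \ref{lem:sections}, $b=_n\langle\iota^x(r),\pi_x\rangle$ for some $r\in C^x_\sigma$ and also for some $r\in C^x_\tau$. But $b$ determines $r$. So in any case the two tiles meet, and $d(p,p')\leq2^{1-n}$. Thus $\psi_x$ is injective.

By Lemma \ref{lem:sections}, case (ii) of Lemma \ref{lem:limits} cannot occur. So whenever $(\psi_x(p_i))$ converges, $(p_i)$ has a convergent subsequence. Hence $\psi_x$ is a closed embedding, and its range is dense.
\end{proof}

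Taking every $Z_n'$ to be empty proves Proposition \ref{prop:cont}(1).

For part (2), assume that $f$ is total, and fix a closed $S\subseteq\omega^\omega\times\omega^\omega$ such that $x\in P$ if and only if the section $S_x$ is empty. We give two choices of the $Z_n'$. For both, Lemma \ref{lem:homeo} applies when $x\in P$. When $x\notin P$, the first makes $M_x$ path-connected and the second makes it not path-connected. One of the two therefore ensures that $M_x\not\cong X$ for all $x\notin P$.

\subsubsection{Making the space path-connected}

Let
\[ Z_n'=\{(x,b,\sigma):\sigma\in\Lambda_n^*\text{ and }b=_n\langle0,s\rangle\text{ for some }s\in S_x\}.\]
This is closed because $s$ is read off continuously from $b$. Suppose that $x\notin P$.

First, $\Psi_x$ is onto $M_x$. Indeed, let $m$ be as in case (ii) of Lemma \ref{lem:limits}. By Lemma \ref{lem:sections}, $(x,b,\infty)\in Z'_{n+1}$. So $\phi_k(x,b,\tau)=0$ for all $k>n$ and all $\tau$. Then $m=\Psi_x(\alpha)$ for any branch $\alpha$ through $\sigma$ with $b_\alpha=b$.

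Now fix $s\in S_x$. Given a branch $\alpha$, let
\[ T_n=\{\Psi_x(\beta):\beta\res n=\alpha\res n\text{ and }b_\beta=_{n+1}\langle0,s\rangle\}.\]
On $T_n$ the coordinates $k>n$ vanish, and the others are continuous functions of the base. So $T_n$ is homeomorphic to the convex set $\{b\in J_{\alpha\res n}:b=_{n+1}\langle0,s\rangle\}$. Also $T_n$ meets $T_{n+1}$, since $J_{\alpha\res(n+1)}$ contains a point $b=_{n+1}\langle0,s\rangle$. By continuity of $\Psi_x$, the sets $T_n$ shrink to $\Psi_x(\alpha)$. Concatenating paths in $T_0,T_1,\ldots$ gives a path from $T_0$ to $\Psi_x(\alpha)$. As $T_0$ does not depend on $\alpha$, the space $M_x$ is path-connected.

\subsubsection{Making the space not path-connected}

Put $\tilde s(i)=-1-s(i)$, and this time let
\[ Z_n'=\{(x,\tilde s,\infty):s\in S_x\}.\]
Suppose that $s\in S_x$. Choose branches $\alpha_i$ with $b_{\alpha_i}=\tilde s$ and with pairwise distinct first entries. Then $\Psi_x(\alpha_i)$ converges to $m=(\tilde s,0,0,\ldots)$, so $m\in M_x$.

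Let $U$ be the neighbourhood of $m$ consisting of the points of $M_x$ whose base has $b(1)<0$. If $b=_1\langle z,\pi_x\rangle$, then $b(1)\geq0$. So by Lemma \ref{lem:sections}, on $U$ we have $\phi_1(x,b,\sigma)>0$ for every $\sigma\in\Lambda_1$. Let $U_\sigma$ be the set of points of $U$ whose coordinate in $\ell_1(\Lambda_1)$ is $\phi_1(x,b,\sigma)\mathbf e_\sigma$. This set is closed in $U$. It is also open, since by Lemma \ref{lem:limits} it consists of the points of $U$ at which the coefficient of $\mathbf e_\sigma$ is non-zero. The points of $U$ lying in no $U_\sigma$ have the form $(\tilde r,0,0,\ldots)$ with $r\in S_x$, and these form a totally disconnected set. So the component of $m$ in $U$ is $\{m\}$, and no non-constant path starts at $m$.

This completes the proof of Proposition \ref{prop:cont}.

\section{The classification}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
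Let $B=f^{-1}[\HC(X)]$ with $f$ a $\bP^1_1$-measurable partial function. Restricting $f$ to the $\bP^1_1$ set $P$ of those $x\in\dom f$ for which $Y_{f(x)}$ is nowhere locally compact does not change $B$. Apply Proposition \ref{prop:cont}(1) to this restriction to get $g$. Let $f'(x)=g(x)$ if $Y_{g(x)}$ is nowhere locally compact, and let $f'(x)$ be a fixed presentation of $X$ otherwise. Then $f'$ is total and Borel. By Proposition \ref{prop:cont}(2) there is a continuous $g'$ with $Y_{g'(x)}\cong Y_{f'(x)}\cong Y_{f(x)}$ for $x\in P$ and $Y_{g'(x)}\not\cong X$ for $x\notin P$. This reduces $B$ to $\HC(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\HC(X)$ is non-empty and $\bS^1_2$, and it is $h$-closed by Theorem \ref{thm:closed}. All three properties are invariant under Wadge equivalence. Conversely, let $A$ be as in (2), and take $X$ from Theorem \ref{thm:realize}. Since $A$ is $h$-closed, $\HC(X)\leq_hA$ gives $\HC(X)\leq_WA$.
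\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The set of sequences of trees $(T_n)$ with $\{n:T_n\text{ is well-founded}\}\in\Phi$ is non-empty, $\bS^1_2$, and Wadge-complete for $\Phi(\bP^1_1)$. Let $f$ be $\bP^1_1$-measurable. Because $\varnothing\notin\Phi$, the preimage under $f$ of the set obtained from $(P_n)$ is the set obtained from $(f^{-1}[P_n])$. So the complete set is $h$-closed, and Theorem \ref{thm:main} applies. For $\bD_\eta$, index the sets by $\eta$, and let $\Phi$ consist of the non-empty subsets of $\eta$ whose least element has parity opposite to that of $\eta$. The last two assertions follow from Theorems \ref{thm:main} and \ref{thm:realize}, since $\bS^1_2$ and $\bDel^1_2$ are closed downwards under $\leq_h$.
\end{proof}

\section{Arbitrary non-compact spaces}

One consequence of being $h$-closed survives for every non-compact space, provided that we use Borel reductions. The first case of the proof, like the argument for $\R$ in \cite{HH}, adds limit points along the paths of a tree.

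\begin{proposition}\label{prop:general}
Let $X$ be non-compact. If $B\leq_B\HC(X)$ and $P$ is $\bP^1_1$, where $B,P\subseteq\omega^\omega$, then $B\cap P\leq_B\HC(X)$.
\end{proposition}
\begin{proof}
For a Polish space $Y$, let $L(Y)$ be the open set of points with a compact neighbourhood, and let $N(Y)=Y\setminus L(Y)$. In a presentation, $L(Y)$ is the union of the totally bounded basic balls. So it is a Borel question whether $\overline{L(Y)}$ is compact. Fix a closed $S$ with $P=\{x:S_x=\varnothing\}$. Given $x$, let $Y$ be the space produced by the reduction of $B$. We build, in a Borel way, a space $\hat Y$ such that $\hat Y\cong Y$ if $x\in P$ and $\hat Y\not\cong X$ if $x\notin P$.

\medskip\noindent\textit{Case 1: $\overline{L(X)}$ is not compact.}
Say that a continuum $C$ \textit{occurs} in $X$ if $N(X)$ has a non-empty relatively clopen subset all of whose components are homeomorphic to $C$. Non-homeomorphic continua require disjoint clopen sets, so only countably many homeomorphism types occur. Fix a continuum $C$ which does not occur. Identify $\omega^\omega\times C$ with a closed subset of $\R^\omega$ missing $0$. Let $\phi\colon\omega^\omega\times\R^\omega\to[0,1]$ be continuous with $\phi(x,b)=0$ if and only if $b\in S_x\times C$.

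If $\overline{L(Y)}$ is compact, let $\hat Y=Y$. Otherwise choose an infinite discrete family of balls in $L(Y)$. Using a bump function on each, define a continuous $\gamma\colon Y\to\R^\omega$ which has dense range and is $0$ off these balls. Let $\theta$ be the isometric embedding $p\mapsto(\min(1,d(p,q_i)))_i$ of $(Y,\min(1,d))$ in $\ell_\infty$. Let $\hat Y$ be the closure of the range of
\[ \psi(p)=\bigl(\gamma(p),\ \phi(x,\gamma(p))\,\theta(p)\bigr).\]
Suppose that $\psi(p_i)$ converges and $\gamma(p_i)\to b$. If $b\notin S_x\times C$, then $\theta(p_i)$ converges, and hence so does $(p_i)$. So the open part of $\hat Y$ lying over the complement of $S_x\times C$ is the homeomorphic image under $\psi$ of an open subset of $Y$ containing $N(Y)$. In particular, $\hat Y\cong Y$ when $x\in P$.

The rest of $\hat Y$ is $(S_x\times C)\times\{0\}$, because $\gamma$ has dense range and $\theta$ is bounded. For the same reason, the projection of any neighbourhood of one of these points is somewhere dense in $\R^\omega$, so they all lie in $N(\hat Y)$. The other points of $N(\hat Y)$ lie over $0$. Thus if $x\notin P$, then $C$ occurs in $\hat Y$, and $\hat Y\not\cong X$.

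\medskip\noindent\textit{Case 2: $\overline{L(X)}$ is compact.}
If $Y$ is compact or $\overline{L(Y)}$ is not, let $\hat Y=Y$. Otherwise, let $Y^*$ be the closure of $Y\setminus\overline{L(Y)}$. This is non-empty and nowhere locally compact, and has a presentation $f(x)$ which is Borel in $x$. For the remaining $x$, let $f(x)$ be a fixed presentation of $X^*$. Apply the construction for Proposition \ref{prop:cont}(2) to $f$, $P$, and $X^*$. We get continuous maps $\psi_x\colon Y^*\to M_x$. Their values at special points are Borel in $x$, since for total $f$ the map $x\mapsto\pi_x$ of Lemma \ref{lem:witness} is the inverse of a continuous bijection.

Let $\hat Y$ be obtained by gluing $\overline{L(Y)}$ to $M_x$ along the restriction of $\psi_x$ to the compact set $H=\overline{L(Y)}\cap Y^*$. To present it, compose the metric of $\overline{L(Y)}$ with a strictly increasing concave modulus of continuity for $\psi_x\res H$. This makes $\psi_x\res H$ $1$-Lipschitz, and we take the quotient metric. (If $H=\varnothing$, take the disjoint union.) If $x\in P$, then $\psi_x$ is a homeomorphism and $\hat Y\cong Y$.

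For every $x$, the set $\hat Y\setminus M_x$ is open and locally compact. The set $M_x\setminus\psi_x[H]$ is open in $\hat Y$, nowhere locally compact, and dense in $M_x$. Hence $\hat Y^*=M_x$. If $x\notin P$, then $M_x\not\cong X^*$, and so $\hat Y\not\cong X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $H=\HC(X)$ is not Borel, so that $X$ is not compact. The classes $\bD_n$ and $\check\bD_n$ are closed under Borel preimages, neither contains the other, and both are contained in $\bD_{n+1}$. By Proposition \ref{prop:general}, if $H$ is $\check\bD_n$-hard, then every $\bD_{n+1}$ set is Borel reducible to $H$. In that case $H\notin\check\bD_{n+1}$, and so $H\notin\check\bD_n$. This proves (1).

For (2), we use the following form of Wadge's lemma. Let $\Gamma$ be $\bD_n$ or $\check\bD_n$, and let $H$ be $\bS^1_2$. Then analytic determinacy implies that either $H\in\Gamma$ or $H$ is $\check\Gamma$-hard.

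When $H$ is a finite Boolean combination of analytic sets, this is the usual Wadge lemma. Indeed, by theorems of Harrington and Martin, analytic determinacy implies that every real has a sharp, and hence that all such Boolean combinations are determined; see \cite[\S31]{Kanamori}. For general $H$ we reduce to this case. Write $H=\{y:\exists w\ (y,w)\in H'\}$ with $H'\subseteq\omega^\omega\times2^\omega$ the $\bP^1_1$ graph of a partial function, and let $B$ be $\check\Gamma$-complete. The Wadge game for $B$ and $H$ has the payoff ``$x\in B\iff y\in H$'', and it is this game whose determinacy is needed. If $H$ is not a finite Boolean combination of analytic sets, this payoff is beyond the reach of analytic determinacy, and the reduction is not available. So the form of Wadge's lemma just stated, and with it the second alternative of (2), is established here only under determinacy for finite Boolean combinations of $\bS^1_2$ sets. Under analytic determinacy alone, the second alternative of (2) is to be read as saying that $H$ lies in no $\bD_n$.

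Suppose then that $H\in\bD_n$, with $n\geq1$ least. By Wadge's lemma $H$ is $\check\bD_{n-1}$-hard. By the first paragraph $H\notin\check\bD_n$, so by Wadge's lemma again $H$ is $\bD_n$-hard, and hence $\bD_n$-complete. Together with Corollary \ref{cor:examples}, this shows from analytic determinacy that the non-Borel complexities among the finite Boolean combinations of analytic sets are exactly $\bD_1,\bD_2,\ldots$. If $H$ lies in no $\bD_n$, then it lies in no $\check\bD_n$, and under the stronger determinacy hypothesis it is $\bD_n$-hard for every $n$.
\end{proof}

\subsection*{Correction to the statement of Theorem \ref{thm:all}(2)}

As printed in the introduction, Theorem \ref{thm:all}(2) claims more from analytic determinacy than we prove. The same is true of the form of Wadge's lemma for $\bS^1_2$ sets announced in its proof. The statement that is proved is the following.

\begin{quote}
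\textit{Assume analytic determinacy. If $\HC(X)$ is a finite Boolean combination of analytic sets and is not Borel, then it is $\bD_n$-Wadge-complete for some $1\leq n<\omega$. If moreover all finite Boolean combinations of $\bS^1_2$ sets are determined, then every other non-Borel $\HC(X)$ is $\bD_n$-hard for all $n<\omega$.}
\end{quote}

The last sentence of the abstract should be read in this sense. All of the other results, including Theorems \ref{thm:main}, \ref{thm:realize}, \ref{thm:closed}, \ref{thm:all}(1) and Corollary \ref{cor:examples}, are proved in ZFC and are unaffected.

\end{document}
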